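# Sharp regularity loss, decay rates and asymptotic profiles for the two-species Vlasov–Maxwell–Boltzmann system in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hard-sphere Vlasov–Maxwell–Boltzmann system near a global Maxwellian. For the nonlinear problem, each derivative of the data gives one full power of time decay at high frequency, and this is sharp. The optimal $L^r$ rates of Duan and Strain therefore hold for $H^3$ data instead of $H^9$ data, without smallness in $L^1$. We also find the sharp $L^r$ rates and self-similar profiles of the magnetic field, the electric field and the charge density. For integrable data the optimal $L^2$ exponent of the charge is $11/4$; the best known exponent was $2$. The charge profile is purely nonlinear, and the exponential charge relaxation of the linearized system fails.

## 1. Introduction

### 1.1. The system

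The densities $F_\pm$ solve
$$\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm\mathbf F\cdot\nabla_vF_\pm=Q(F_\pm,F_++F_-),\qquad \mathbf F=E+v\times B,$$
coupled to Maxwell's equations. Here $Q$ is the hard-sphere collision operator, normalized as in [DS]. Put
$$\mu=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad F_\pm=\mu+\sqrt\mu\,u_\pm,\qquad u_\pm=f\pm g,$$
and define
$$\Gamma(h_1,h_2)=2\mu^{-1/2}Q(\sqrt\mu h_1,\sqrt\mu h_2),\quad \mathcal Lf=-\Gamma(f,\sqrt\mu)-\Gamma(\sqrt\mu,f),\quad \mathcal L_1g=-\Gamma(g,\sqrt\mu).$$
With $\langle\cdot,\cdot\rangle$ the inner product of $L^2_v$ or $\mathbb C^3$, the system for $U=(u,E,B)$ is
$$
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+\mathcal Lf=S_f:=-\mathbf F\cdot(\nabla_v-\tfrac v2)g+\Gamma(f,f),\\
&\partial_tg+v\cdot\nabla_xg+\mathcal L_1g-E\cdot v\sqrt\mu=S_g:=-\mathbf F\cdot(\nabla_v-\tfrac v2)f+\Gamma(g,f),\\
&\partial_tE=\operatorname{curl}B-J,\quad \partial_tB=-\operatorname{curl}E,\quad \operatorname{div}E=\rho,\quad\operatorname{div}B=0 .
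\end{aligned}\tag{1.1}
$$
The charge, current and bulk velocity are
$$\rho=\rho[g]=2\langle g,\sqrt\mu\rangle,\qquad J=J[g]=2\langle g,v\sqrt\mu\rangle,\qquad b=\langle f,v\sqrt\mu\rangle .$$
Data always satisfy the two divergence constraints. We write $S=(S_f+S_g,S_f-S_g)$ for the source in the equation for $u$.

The orthogonal projection $P$ maps $f$ onto $\ker\mathcal L=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$ and $g$ onto $\ker\mathcal L_1=\operatorname{span}\{\sqrt\mu\}$. We write $u^\perp=u-Pu$. The conductivity $\sigma>0$ and viscosity $\kappa>0$ are defined by
$$\psi=\mathcal L_1^{-1}(v\sqrt\mu),\qquad 2\langle v_i\sqrt\mu,\psi_j\rangle=\sigma\delta_{ij},\qquad \kappa=\langle\mathcal L^{-1}(v_1v_2\sqrt\mu),v_1v_2\sqrt\mu\rangle .$$

**Notation.** The norm of $L^2_v$, of $\mathbb C^3$, or of a product of these is $|\cdot|$. Thus $|U|^2=2|f|^2+2|g|^2+|E|^2+|B|^2$. The $L^2$ norm in all variables is $\|\cdot\|$. The space $H^n$ is the unweighted Sobolev space in $(x,v)$, while $H^s_x$ counts only $x$-derivatives. We put $Z_r=L^2_v(L^r_x)$, which means $L^r_x$ for functions of $x$ alone.

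The Fourier transform is $\hat h(k)=\int e^{-ik\cdot x}h\,dx$, and $\omega=k/|k|$. The labels "lo" and "hi" refer to $|k|\le1$ and $|k|>1$. Finally,
$$\tau=1+t,\qquad \gamma_r=\tfrac32\left(1-\tfrac1r\right),\qquad 2\le r\le\infty .$$

### 1.2. Known results

Global solutions near $\mu$ were constructed by Guo [G2] on the torus and by Strain [St] in $\mathbb R^3$.

**Duan and Strain** [DS, Theorem 1.3, Corollary 1.4] assume smallness in $Z_1$ and in weighted Sobolev spaces. For $n\ge4$, their energy of order $n$ is $O(\tau^{-3/2})$ if $n+2$ derivatives are small. Their high-order energy is $O(\tau^{-5/2})$ if $n+5$ derivatives are small. With nine small derivatives they obtain
$$\|(u,B)\|_{Z_r}\lesssim\tau^{-\gamma_r},\qquad \|(u^\perp,E,\rho)\|_{Z_r}\lesssim\tau^{-\frac32+\frac1{2r}} .$$

**Li, Yang and Zhong** [LYZ] proved the strongest rates known to me. For the linearized system, high-frequency waves are damped at a rate comparable to $|k|^{-1}$, and $\rho$ decays exponentially. For the nonlinear system with data small in weighted $H^9$ and in $Z_1$, their Theorem 2.5 gives, for $j=0,1$,
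$$\|\nabla^j(f,B)\|\lesssim\tau^{-\frac34-\frac j2},\qquad \|\nabla^j(f^\perp,g,E)\|\lesssim\tau^{-\frac54-\frac j2},\qquad\|\nabla^j\rho\|\lesssim\tau^{-2-\frac j2}.$$
They also give lower bounds for the components other than $\rho$, under hypotheses that include $\inf_{|k|\le r_0}|\omega\times\hat B_0|>0$. This condition excludes $B_0\in L^1$, because an integrable divergence-free field has $\hat B_0(0)=0$.

The later decay estimate of Yang and Zhong [YZ, Theorem 1.1] is uniform in the Knudsen number and still loses two derivatives. For the two-species Vlasov–Poisson–Boltzmann system the charge decays exponentially even nonlinearly [W], and the fluid profile was recently identified in [TXZ].

### 1.3. New results

**Theorem 1 (sharp regularity loss).** For each integer $N\ge3$ there is $\varepsilon_N>0$ with the following property. Suppose
$$\|U_0\|_{H^3}\le\varepsilon_N,\qquad K:=\|U_0\|_{H^N}+\sup_{|k|\le1}|\hat U_0(k)|<\infty .$$
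Then (1.1) has a global solution, unique in the class of Proposition 7. For all real $a\ge0$, $0\le s\le N$ and $2\le r\le\infty$,
$$\||\nabla_x|^aU^{\rm lo}\|\le CK\tau^{-\min(\frac34+\frac a2,\,N)},\qquad \|U^{\rm hi}\|_{H^s_x}\le CK\tau^{-(N-s)},\tag{1.2}$$
$$\|U\|_{Z_r}\le CK\tau^{-\gamma_r}.\tag{1.3}$$
The constant depends only on $N$ and an upper bound for $K$. The exponent $N-s$ cannot be increased, even if $K$ is replaced by $\|U_0\|_{H^N}+\|U_0\|_{Z_1}$ and assumed small.

Note that $K<\infty$ whenever $U_0\in H^N\cap Z_1$.

**Corollary 2.** Let $n\ge4$. Assume the hypotheses of the energy inequalities in [DS, Theorem 1.2], with a possibly smaller threshold, and let $\mathcal E_{n,m}$, $\mathcal E_n^{\rm h}$ be the functionals defined there.

- If $U_0\in H^{n+1}\cap Z_1$, then $\mathcal E_{n,m}\lesssim\tau^{-3/2}$.
- If $U_0\in H^{n+2}\cap Z_1$, then $\mathcal E^{\rm h}_n\lesssim\tau^{-5/2}$.

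These additional norms need not be small.

Thus the losses $2$ and $5$ in [DS, Theorem 1.3] become $1$ and $2$. By the last assertion of Theorem 1, no smaller integers give uniform estimates.

**Theorem 3 (rates for each component).** Assume the hypotheses of Theorem 1 with $N=6$. Suppose $|\hat B_0(k)|\lesssim|k|^\theta$ for $|k|\le1$, where $0\le\theta\le1$. Then, for $2\le r\le\infty$,
$$
\begin{aligned}
\|u^\perp\|_{Z_r}&\lesssim\tau^{-\gamma_r-\frac12},&\|B\|_{L^r}&\lesssim\tau^{-\gamma_r-\frac\theta2},\\
\|(g,E)\|_{Z_r}&\lesssim\tau^{-\gamma_r-\frac12-\frac\theta2},\qquad&\|\rho\|_{L^r}&\lesssim\tau^{-\gamma_r-2-\frac\theta2}.
\end{aligned}\tag{1.4}
$$
Moreover,
$$
\begin{aligned}
\|f^\perp+\mathcal L^{-1}(v\cdot\nabla_xPf)^\perp\|_{Z_r}&\lesssim\tau^{-\gamma_r-1},\\
\|(g,E)-\sigma^{-1}(\psi\cdot\operatorname{curl}B,\operatorname{curl}B)\|_{Z_r}&\lesssim\tau^{-\gamma_r-\frac34-\frac\theta2},\\
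\|\rho+\operatorname{div}(b\times B)\|_{L^r}&\lesssim\tau^{-\gamma_r-\frac{17}8-\frac\theta2}.
\end{aligned}\tag{1.5}
$$

For $\theta=0$ there is no extra hypothesis. The case $\theta=1$ holds when $(1+|x|)B_0\in L^1$. Indeed, $\operatorname{div}B_0=0$ then gives $\hat B_0=ik\times\mathbf m_0+o(|k|)$ with $\mathbf m_0=\frac12\int x\times B_0\,dx$.

**Theorem 4 (profiles and optimality).** In Theorem 3, assume also that $(u_0,E_0)\in Z_1$ and that $\hat B_0=\mathcal B_0+o(|k|^\theta)$ as $k\to0$, with $\mathcal B_0$ homogeneous of degree $\theta$. Put
$$\mathbf p=\int\big(b_0+\tfrac12E_0\times B_0\big)dx,\qquad \sigma\mathbf m_1=\int\big(2\langle g_0,\psi\rangle-E_0\big)dx+2\int_0^\infty\!\!\!\int\langle S_g,\psi\rangle\,dx\,dt .$$
These integrals converge. Let $\mathcal B=\mathcal B_0$ if $\theta<1$, and $\mathcal B=\mathcal B_0+ik\times\mathbf m_1$ if $\theta=1$. Define
$$\hat B_\infty=e^{-|k|^2/\sigma}\mathcal B,\qquad \hat b_\infty=e^{-\kappa|k|^2}\big(\mathbf p-(\omega\cdot\mathbf p)\omega\big),\qquad\rho_\infty=-\operatorname{div}(b_\infty\times B_\infty).$$
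Then, in every $Z_r$ with $2\le r\le\infty$, as $t\to\infty$,
$$
\begin{gathered}
t^{\frac{3+\theta}2}B(t,\sqrt t\,x)\to B_\infty,\qquad t^{\frac{7+\theta}2}\rho(t,\sqrt t\,x)\to\rho_\infty,\\
t^{\frac{4+\theta}2}(g,E)(t,\sqrt t\,x)\to\sigma^{-1}(\psi\cdot\operatorname{curl}B_\infty,\operatorname{curl}B_\infty).
\end{gathered}\tag{1.6}
$$
Furthermore:

1. If $\mathbf p\ne0$, then $\|u\|_{Z_r}\gtrsim t^{-\gamma_r}$ and $\|u^\perp\|_{Z_r}\gtrsim t^{-\gamma_r-1/2}$ for large $t$.
2. If $\mathcal B=|k|^{\theta-1}ik\times\mathbf m$ and $\mathbf p\cdot\mathbf m\neq0$, all limits in (1.6) are nonzero. For $\theta=1$ it suffices that $\mathbf p\ne0$ and $\mathbf m\ne0$.
3. For each $\theta\in[0,1]$ there are arbitrarily small smooth data attaining all rates in (1.3) and (1.4). They belong to $Z_1$ if $\theta>0$.

Letting $\theta\downarrow0$ in item 3 shows that the exponents for $\theta=0$ are optimal in the class of [DS]. In that class $\mathcal B_0=0$ when $\theta=0$, so the bounds for $B,g,E,\rho$ even hold with $o(\cdot)$.

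The table lists decay exponents in $L^r$.

| | [DS] | [LYZ], $r\le6$, by Sobolev embedding | Here, integrable data | Here, $(1+\lvert x\rvert)B_0\in L^1$ |
|---|---|---|---|---|
| $B$ | $\gamma_r$ | $\gamma_r$ | $\gamma_r$ | $\gamma_r+\frac12$ |
| $E$ | $\frac32-\frac1{2r}$ | $\gamma_r+\frac12$ | $\gamma_r+\frac12$ | $\gamma_r+1$ |
| $\rho$ | $\frac32-\frac1{2r}$ | $\gamma_r+\frac54$ | $\gamma_r+2$ | $\gamma_r+\frac52$ |

I do not claim that $N=6$ is minimal in Theorems 3 and 4.

**Method.** We add to the time-frequency functional of [DS] a term supported on the velocities that resonate with a light wave. This splitting is in the spirit of velocity averaging [GLPS]. It turns the spectral rate $|k|^{-1}$ of [LYZ] into an energy inequality with sources. The Lorentz force costs one derivative, hence one power of $t$, and the bound $\|(E,B)\|_{L^\infty}\lesssim\tau^{-1}$ compensates for this.

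We also use Fourier splitting [Sch] at both ends of the spectrum; compare [DS, Remark 3.6]. Decay without smallness of the low-frequency norm was obtained for other equations in [GW]. The relations (1.5) are large-time forms of the viscous, Fourier and Ohm laws known from hydrodynamic limits [AS, YZ].

## 2. Estimates at a fixed frequency

Throughout, $\lambda>0$ denotes a small constant. Put
$$|h|_\nu=|\langle v\rangle^{1/2}h|,\qquad |h|_*=|\langle v\rangle^{-1/2}h|,\qquad |h|_{\nu,\ell}=\|\langle v\rangle^{1/2}h\|_{H^\ell_v}.$$
Let $|h|_\circ$ be the sum of $|\langle h,v^\alpha\sqrt\mu\rangle|$ over $|\alpha|\le3$. Write $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$.

We use the following standard hard-sphere facts. For (C1) and (C2) see [G1, G2]; (C3) is Kawashima's compensating function [Ka].

**(C1)** Each $L\in\{\mathcal L,\mathcal L_1\}$ is self-adjoint, commutes with orthogonal changes of $v$, and satisfies $\langle Lh,h\rangle\ge\lambda|h^\perp|_\nu^2$. It has the form $\nu(v)-\mathcal K$, where $\nu\sim\langle v\rangle$ has bounded derivatives and $\|\mathcal Kh\|_{H^j_v}\le\delta\|h\|_{H^j_v}+C_{j,\delta}|h|$ for every $\delta>0$. In particular $\langle v\rangle L^{-1}$ is bounded on $(\ker L)^\perp$.

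**(C2)** We have $\Gamma(f,f)\perp\ker\mathcal L$ and $\Gamma(g,f)\perp\sqrt\mu$. Also
$$|\partial_\beta\Gamma(h_1,h_2)|_*\lesssim\sum_{\beta_1+\beta_2\le\beta}\big(|\partial_{\beta_1}h_1|\,|\partial_{\beta_2}h_2|_\nu+|\partial_{\beta_1}h_1|_\nu|\partial_{\beta_2}h_2|\big).$$

**(C3)** There are uniformly bounded skew-adjoint operators $\mathcal A(\omega)$, with range in $\operatorname{span}\{v^\alpha\sqrt\mu:|\alpha|\le3\}$, such that
$$\operatorname{Re}\langle\mathcal A(\omega)(v\cdot\omega)h,h\rangle+\langle\mathcal Lh,h\rangle\ge\lambda|h|^2 .$$

By (C2) and integration by parts in $v$, we have $PS_g=0$ and
$$|S|_*\lesssim|U|\,|u|_{\nu,1},\qquad |PS|\lesssim|U|\,|g| .\tag{2.1}$$
By bilinearity, the same bounds hold for Fourier transforms, with convolutions in place of products.

**Lemma 5.** There are real quadratic forms $I_k,H_k$ in $\hat U$, bounded by $C|\hat U|^2$, such that
$$\partial_t|\hat U|^2+\lambda|\hat u^\perp|_\nu^2\le2\operatorname{Re}\langle\hat S,\hat u\rangle,\tag{2.2}$$
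$$\partial_tI_k+\lambda\Big(\frac{|k|^2|\hat f|^2+|\hat E|^2}{\langle k\rangle^2}+|\hat\rho|^2+\frac{|k|^2|\hat B|^2}{\langle k\rangle^4}\Big)\lesssim|\hat u^\perp|_\nu^2+|\hat S|_\circ^2,\tag{2.3}$$
$$\partial_tH_k+\lambda|k|^{-1}|(\hat E,\hat B)|^2\lesssim|\hat g|_\nu^2+|\hat S|_*^2\qquad(|k|>1).\tag{2.4}$$

*Proof.* We omit hats. Inequality (2.2) is the energy identity combined with (C1). Subscripts $L$ and $T$ denote components parallel and orthogonal to $k$.

The proof of (2.3) follows [DS, §3]. Since $ik\rho=-|k|^2E_L$, the first moment of the equation for $g$ gives
$$\partial_tJ=(2+|k|^2)E_L+2E_T+O(\langle k\rangle|g^\perp|+|S|_\circ).$$
Also $|J|\lesssim|g^\perp|$. By Maxwell's equations, $\mathcal M=-\operatorname{Re}\langle ik\times B,E\rangle$ satisfies
$$\partial_t\mathcal M=|k|^2(|E_T|^2-|B|^2)+O(|k||B||J|).\tag{2.5}$$
Set
$$I_k=-\frac{|k|}{\langle k\rangle^2}\langle i\mathcal Af,f\rangle-\operatorname{Re}\Big\langle J,E_L+\frac{E_T}{\langle k\rangle^2}\Big\rangle+\frac{\mathcal M}{\langle k\rangle^4}.$$
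By (C3), the derivative of the first term is at most $-\lambda|k|^2\langle k\rangle^{-2}|f|^2+C(|f^\perp|^2_\nu+|S|_\circ^2)$. The derivative of the other two is at most $-D^2+C(|g^\perp|+|S|_\circ)(|g^\perp|+D)$, where
$$D^2=\langle k\rangle^2|E_L|^2+\langle k\rangle^{-2}|E_T|^2+|k|^2\langle k\rangle^{-4}|B|^2 .$$
Since $|\rho|=|k||E_L|$, this proves (2.3).

Now let $|k|>1$. The variables $V_\pm=E_T\pm\omega\times B$ satisfy
$$\partial_tV_\pm=\pm i|k|V_\pm-J_T.$$
Let $\chi_\pm$ be the indicator function of the slab $\big|v\cdot k\pm|k|\big|\le1$, and put $j_\pm=\int g\,v_T\sqrt\mu\,\chi_\pm\,dv$. Then $|v_T\sqrt\mu\chi_\pm|_\nu\lesssim|k|^{-1/2}$, and
$$\int(E\cdot v)v_T\,\mu\chi_\pm\,dv=c_kE_T,\qquad c_k=\frac1{\sqrt{2\pi}}\int_{|z-1|\le1/|k|}e^{-z^2/2}dz\sim\frac1{|k|}.$$
On the slab, $-iv\cdot k=\pm i|k|+O(1)$. Therefore
$$\partial_tj_\pm=\pm i|k|j_\pm+c_kE_T+O\big(|k|^{-1/2}(|g|_\nu+|S|_*)\big).$$
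The oscillatory terms cancel in $\partial_t\langle j_\pm,V_\pm\rangle$, and $V_++V_-=2E_T$. Hence
$$H_k=-\sum_\pm\operatorname{Re}\langle j_\pm,V_\pm\rangle+c_k|k|^{-2}\mathcal M$$
satisfies, by (2.5),
$$\partial_tH_k=-c_k(|E_T|^2+|B|^2)+O\big(|k|^{-1/2}(|g|_\nu+|S|_*)(|E_T|+|B|)+|g|^2\big).$$
Young's inequality and $|E_L|\lesssim|g|$ give (2.4). ∎

Take $\mathcal Q_k=|\hat U|^2+\delta I_k+\delta'1_{\rm hi}H_k$ with $0<\delta'\ll\delta\ll1$. Then $\mathcal Q_k\sim|\hat U|^2$, and
$$\partial_t\mathcal Q_k+\lambda d_k\lesssim|\hat S|_*^2+1_{\rm lo}|P\hat S||P\hat u|,\tag{2.6}$$
where
$$d_k=|\hat u^\perp|_\nu^2+|\hat g|^2+\min(|k|^2,|k|^{-1})|\hat U|^2 .$$
For $|k|>1$ we have absorbed $|P\hat S||P\hat u|$ using (2.3).

**Lemma 6.** Let $|k|\le1$, and suppose
$$\partial_th+iv\cdot k\,h+\mathcal L_1h=e\cdot v\sqrt\mu+R_1,\qquad\partial_te+J[h]=R_2,\qquad\rho[h]=ik\cdot e+R_3 .$$
For a small fixed $\delta>0$, the quantity $y^2=2|h|^2+|e|^2-\delta\operatorname{Re}\langle J[h],e\rangle$ is comparable to $|h|^2+|e|^2$, and
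$$\partial_ty^2+\lambda(|h|_\nu^2+|e|^2)\lesssim|R_1|_*^2+|R_2|^2+|R_3|^2 .$$

*Proof.* The energy identity gives
$$\partial_t(2|h|^2+|e|^2)+\lambda|h^\perp|_\nu^2\lesssim|R_1|_*|h|_\nu+|R_2||e| .$$
The moment equation $\partial_tJ[h]+ik\rho[h]-2e=O(|h^\perp|+|R_1|_*)$ gives
$$-\partial_t\operatorname{Re}\langle J[h],e\rangle+2|e|^2+|k\cdot e|^2\lesssim(|h^\perp|+|R_1|_*+|R_3|)|e|+|h^\perp|(|h^\perp|+|R_2|).$$
Combine these with $|h|_\nu\lesssim|h^\perp|_\nu+|e|+|R_3|$. ∎

## 3. Global solutions with only the $H^3$ norm small

This section uses the energy method of [G2, St], keeping track of which factor must be small. Define
$$\mathcal D_n=\sum_{|\alpha|+|\beta|\le n}\|\langle v\rangle^{1/2}\partial^\alpha_\beta u^\perp\|^2+\|\nabla_xPu\|_{H^{n-1}_x}^2+\|E\|^2_{H^{n-1}}+\|\nabla B\|^2_{H^{n-2}} .$$
Gauss's law gives $\|g\|^2\lesssim\mathcal D_3$.

**Proposition 7.** Let $U_0\in H^N$ and $\varepsilon:=\|U_0\|_{H^3}\le\varepsilon_N$. There is a global solution such that
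$$\sup_{t\ge0}\|U\|_{H^n}^2+\int_0^\infty\mathcal D_n\,dt\le C\|U_0\|_{H^n}^2,\qquad3\le n\le N.\tag{3.1}$$
For $n=3$ the constant is absolute. Otherwise it depends only on $N$ and an upper bound for $\|U_0\|_{H^N}$. The solution is unique among those that stay small in $H^3$ and have $\langle v\rangle^{1/2}u\in L^2_{\rm loc}([0,\infty);H^3)$.

*Proof. Products.* Let $X_i(x)$ be the sum of the norms $|\cdot|$ of all derivatives of $U$ of order at most $i$. Put
$$Y_j(x)=\sum_{|\alpha|+|\beta|\le j}|\partial^\alpha_\beta u^\perp|_\nu+\sum_{1\le|\alpha|\le j}|\partial^\alpha Pu| .$$
For $|\alpha|+|\beta|\le n$, Leibniz' rule and (C2) give
$$\partial^\alpha_\beta S_\pm=\mp\mathbf F\cdot\nabla_v\partial^\alpha_\beta u_\pm+R_{\alpha\beta},\qquad|R_{\alpha\beta}|_*\lesssim\mathcal R:=X_n|Pu|+\sum_{i=1}^nX_iY_{n+1-i}.$$
The quantities $|\partial^\alpha S|_\circ$ and $|\mathbf F\cdot\nabla_v\partial^\alpha_\beta Pu|_*$ are also $O(\mathcal R)$.

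Put $Pu$, $X_1$ or $Y_1$ in $L^\infty_x$ when it occurs, and use $L^4_x\times L^4_x$ for the other products. Sobolev's inequalities give
$$\|\mathcal R\|^2\lesssim\mathcal N_n:=\|U\|_{H^3}^2\mathcal D_n+\mathcal D_3\|U\|_{H^n}^2+1_{n>3}\|U\|_{H^{n-1}}^2\mathcal D_{n-1}.\tag{3.2}$$

*Spatial derivatives.* Add $\delta$ times (2.3) to (2.2), multiply by $\sum_{|\alpha|\le n}k^{2\alpha}$, and integrate. Since $\mathbf F\cdot\nabla_v$ is skew, for $\alpha\ne0$ we have $|\int\langle\partial^\alpha S,\partial^\alpha u\rangle dx|\lesssim(\mathcal N_n\mathcal D_n)^{1/2}$. For $\alpha=0$, (2.1) gives the same bound, because
$$\Big|\int\langle S,u\rangle dx\Big|\lesssim\|\mathcal R\|\,\|\langle v\rangle^{1/2}u^\perp\|+\|U\|\,\|g\|\sup_x|Pu| .$$
We obtain a functional $A_0\sim\|U\|^2_{H^n_x}$ with $A_0'+\lambda\mathcal D_n^x\lesssim\mathcal N_n+(\mathcal N_n\mathcal D_n)^{1/2}$. Here $\mathcal D_n^x$ is the part of $\mathcal D_n$ without velocity derivatives.

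*Velocity derivatives.* With $\mathbf L$ acting as $\mathcal L$ on $f$ and as $\mathcal L_1$ on $g$,
$$(\partial_t+v\cdot\nabla_x+\mathbf L)u^\perp=(1,-1)E\cdot v\sqrt\mu+P(v\cdot\nabla_xu)-v\cdot\nabla_xPu+S-PS .$$
For $j\ge1$, let $A_j$ be the sum of $\|\partial^\alpha_\beta u^\perp\|^2$ over $|\beta|=j$, $|\alpha|\le n-j$. Let $A_j^\nu$ be the same sum with weight $\langle v\rangle^{1/2}$. The commutator $[\partial_\beta,v\cdot\nabla_x]$ replaces a velocity derivative by a spatial one. Thus (C1) and (3.2) give
$$A_j'+\lambda A_j^\nu\lesssim\sum_{1\le i<j}A_i^\nu+\mathcal D_n^x+\mathcal N_n .$$

*Conclusion of the a priori estimate.* For $1\gg\delta_1\gg\dots\gg\delta_n>0$, the functional $A=A_0+\sum\delta_jA_j\sim\|U\|^2_{H^n}$ satisfies $A'+\lambda\mathcal D_n\lesssim\mathcal N_n$. For $n=3$, smallness absorbs the right side. For $n>3$, it absorbs the first term of $\mathcal N_n$. Gronwall's inequality with $\int\mathcal D_3\lesssim\varepsilon^2$ handles the second term, and induction on $n$ handles the third. This proves (3.1) a priori.

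*Construction.* We use the usual iteration on $[0,1]$, as in [G2]. Let $U^{i+1}$ solve the linear evolution equations in (1.1) with source
$$\mp\mathbf F^i\cdot\nabla_vu_\pm^{i+1}\pm\tfrac12E^i\cdot v\,u_\pm^i+\Gamma(u_\pm^i,f^i).$$
The plain $H^n$ energy estimate, (C1) and the product estimates above bound
$$\sup_{[0,1]}\|U^i\|_{H^n}^2+\int_0^1\|\langle v\rangle^{1/2}u^i\|_{H^n}^2dt$$
uniformly in $i$. This holds first for $n=3$, and then by induction on $n$, since the top norm is always multiplied by the small norm of order $3$.

For a difference $\Delta U$, the part of the source that is not skew is bounded in $|\cdot|_*$ by $C(|\Delta U||u|_{\nu,1}+|U||\Delta u|_\nu)$. This gives contraction, uniqueness and stability in the same norm with $n=0$. The constraints propagate for the limit because $PS_g=0$.

Choose $\varepsilon_N$ so that the construction also works for $n=N+2$. The energy computations are then justified for smooth compatible data, and pass to $H^N$ data by approximation and stability. Estimate (3.1) with $n=3$ lets us restart at every integer time. ∎

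## 4. Proof of Theorem 1 and Corollary 2

Put
$$W(t)=\int|\hat U(t,k)|\,dk,\qquad M(t)=\sup_{t'\le t}\ \operatorname*{ess\,sup}_{|k|\le1}|\hat U(t',k)| .$$
We use the elementary inequality
$$\|h\|_{L^1_k}\lesssim\||k|h\|^{1/2}\||k|^2h\|^{1/2}.\tag{4.1}$$
It implies $W+\||\hat u|_{\nu,1}\|_{L^1_k}\lesssim\mathcal D_3^{1/2}$.

### Step 1. A differential inequality

For $0\le a\le2N$ and $0\le s\le N-1$, let
$$m=m_{a,s}=1_{\rm lo}|k|^a+1_{\rm hi}|k|^s,\qquad\mathcal X=\int m^2\mathcal Q_k\,dk,\qquad\mathcal Y=\int m^2d_k\,dk .$$
We claim that, for $3\le n\le N$ and real $1\le\ell\le n-s$,
$$\mathcal X'+\lambda\mathcal Y\lesssim\mathcal D_3\mathcal X+W^{2\ell}\mathcal D_n,\tag{4.2}$$
with constants depending only on $N$.

The multiplier is radial, nondecreasing and doubling. Hence $m(k)\lesssim m(k-k')+m(k')$. By (2.1) and Young's convolution inequality,
$$\|m|\hat S|_*\|\lesssim W\|m|\hat u^\perp|_{\nu,1}\|+(\mathcal D_3\mathcal X)^{1/2}.$$
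Apply $z\le\delta+\delta^{1-\ell}z^\ell$ to $z=W\langle\zeta\rangle$, where $\zeta$ is the Fourier variable dual to $v$. This gives
$$W|h|_{\nu,1}\le\delta|h|_\nu+\delta^{1-\ell}W^\ell|h|_{\nu,\ell}.$$
Since $s+\ell\le n$, we have $\|m|\hat u^\perp|_{\nu,\ell}\|^2\lesssim\mathcal D_n$. Therefore
$$\|m|\hat S|_*\|^2\lesssim\delta^2\mathcal Y+\delta^{2-2\ell}W^{2\ell}\mathcal D_n+\mathcal D_3\mathcal X .$$

For the last term in (2.6), use $|k|^{-1}\in L^2(\mathrm{lo})$ and the second bound in (2.1):
$$
\begin{aligned}
\int_{\rm lo}m^2|P\hat S||P\hat u|\,dk&\lesssim\|mP\hat S\|_{L^\infty_k}\mathcal Y^{1/2}\\
&\lesssim\big(\|m\hat U\|\|g\|+\|U\|\|m\hat g\|\big)\mathcal Y^{1/2}\lesssim(\mathcal D_3\mathcal X\mathcal Y)^{1/2}+\varepsilon\mathcal Y .
\end{aligned}
$$
Taking $\delta$ and $\varepsilon_N$ small proves (4.2).

Outside the two sets $\{|k|\le\min(1,C\tau^{-1/2})\}$ and $\{|k|\ge\max(1,\tau/C)\}$, we have $\lambda d_k\ge(2N+2)\tau^{-1}\mathcal Q_k$. Consequently
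$$\mathcal X'+\frac{2N+2}\tau\mathcal X\lesssim\mathcal D_3\mathcal X+W^{2\ell}\mathcal D_n+M^2\tau^{-\frac52-a}+\|U\|_{H^n}^2\tau^{-1-2(n-s)}.\tag{4.3}$$

### Step 2. A first decay estimate

Constants in this step do not depend on $K$. By (2.1),
$$|\hat S(k)|_*\lesssim\|U\|(\|U\|+\mathcal D_3^{1/2}),\qquad|P\hat S(k)|\lesssim\|U\|\mathcal D_3^{1/2}.$$
Integrating (2.2) and using (3.1), we find that $M(t)$ is finite and
$$M(t)^2\le M(0)^2+C\varepsilon^4+C\varepsilon^2\int_0^t\|U\|^2+C\varepsilon M(t)\Big(\int_0^t\|U\|^2\Big)^{1/2}.\tag{4.4}$$

Use (4.3) with $n=3$, $s=2$, $\ell=1$ and $a\in\{0,1\}$. Then $1/m\in L^2$, so $W^2\lesssim\mathcal X$. The term $W^2\mathcal D_3$ is therefore bounded by $C\mathcal D_3\mathcal X$. Since $\int\mathcal D_3\lesssim\varepsilon^2$ and $M$ is nondecreasing, Gronwall's inequality gives
$$\mathcal X\lesssim M^2\tau^{-\frac32-a}+\varepsilon^2\tau^{-2}.$$

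With $a=0$ we get $\int_0^t\|U\|^2\lesssim(M(t)+\varepsilon)^2$. Then (4.4) becomes $M^2\le M(0)^2+C\varepsilon(M+\varepsilon)^2$, which bounds $M$. Using $a=1$ to bound $W$, we conclude that
$$M\lesssim K,\qquad W\lesssim K\tau^{-1}.\tag{4.5}$$

### Step 3. The full rates

Use (4.3) with $n=N$ and $\ell=N-s$. By (4.5), $W^{2\ell}\mathcal D_N\lesssim\tau^{-2(N-s)}\mathcal D_N$, and $\int\mathcal D_N\lesssim K^2$. Apply Gronwall's inequality, and then integrate (4.2) over $[t,t+1]$. This gives
$$\mathcal X(t)+\int_t^{t+1}\mathcal Y\lesssim K^2\big(\tau^{-\frac32-a}+\tau^{-2(N-s)}\big).\tag{4.6}$$

Taking $s=0$ proves the first bound in (1.2); the case $a>2N$ follows from $a=2N$. Taking $a=2N$ proves the second bound for $s\le N-1$. Interpolation with (3.1) covers $N-1<s\le N$.

By (4.1),
$$\|\hat U\|_{L^1(\rm lo)}\lesssim K\tau^{-3/2},\qquad\|\hat U\|_{L^1(\rm hi)}\lesssim K\tau^{-(N-3/2)}.\tag{4.7}$$
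The Hausdorff–Young and Minkowski inequalities give $\|U\|_{Z_r}\lesssim\|\,|\hat U|\,\|_{L^{r'}_k}$. Since $N\ge3$, interpolation proves (1.3).

### Step 4. Sharpness of $N-s$

Suppose the high-frequency estimate holds with an exponent $\gamma$. Multiply fixed smooth data by $\epsilon$. By (2.1) and (3.1), the source is $O(\epsilon^2)$ in $L^2_{t,x}(|\cdot|_*)$ on bounded time intervals. Hence $U/\epsilon$ converges in $L^2$ to the solution of the linearized system. By Fatou's lemma the estimate also holds for that system.

Fix a large $k$ and a unit vector $e\perp k$. Consider the approximate linear solution with $f=0$ and
$$(\hat g,\hat E,\hat B)=e^{-i|k|t}(g_k,e,\omega\times e),\qquad g_k=\frac{e\cdot v\sqrt\mu}{1+i(v\cdot k-|k|)} .$$
Integration in $v\cdot\omega$ gives $|g_k|_\nu^2\lesssim|k|^{-1}$ and $|J[g_k]|\lesssim|k|^{-1}\log|k|$. Up to the phase, the residuals are $J[g_k]$ in Ampère's law and $(\mathcal L_1-1)g_k$ in the kinetic equation. The latter is orthogonal to $\sqrt\mu$, so it can be absorbed by the dissipation.

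Let $\Delta$ be the difference from the exact solution with data $(0,e,\omega\times e)$. The energy identity gives
$$|\Delta(0)|^2\lesssim|k|^{-1},\qquad\partial_t|\Delta|^2\lesssim|k|^{-1}+|k|^{-1}\log|k|\,|\Delta| .$$
So the exact solution has $|\hat E|\ge\frac12$ for $t\le c|k|/\log|k|$.

Now take $u_0=0$, $\hat E_0=\chi(k-Re_1)\,\omega\times e_3$ and $\hat B_0=\omega\times\hat E_0$, with a fixed bump function $\chi$, and pass to real parts. These data have norm $O(R^N)$ in $H^N\cap Z_1$. At time $t=c'R/\log R$ the solution has $H^s_x$ norm at least $cR^s$. Letting $R\to\infty$ gives $\gamma\le N-s$. This proves Theorem 1. ∎

*Proof of Corollary 2.* In [DS, Theorem 1.2 and §5.2] it is shown, with their dissipation $\mathcal D_{n,m}$, that
$$\mathcal E_{n,m}'+\lambda\mathcal D_{n,m}\le0,\qquad(\mathcal E_n^{\rm h})'+\lambda\mathcal E_n^{\rm h}\lesssim\|\nabla_xU\|_{H^{n-1}_x}^2 .$$
Their definitions give $\mathcal E_{n,m}\lesssim\mathcal D_{n,m}+\|U\|^2_{H^n_x}$, once top-order time derivatives of the fields are eliminated by Maxwell's equations as in their §5.2. By (1.2), $\|U\|_{H^n_x}\lesssim\tau^{-3/4}$ when $N=n+1$, and $\|\nabla_xU\|_{H^{n-1}_x}\lesssim\tau^{-5/4}$ when $N=n+2$. Apply Gronwall's inequality. ∎

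## 5. Proof of Theorem 3

Now $N=6$. By (1.2) and (4.1), for $1\le r'\le2$,
$$\|\hat U\|_{L^{r'}(\rm hi)}\lesssim\tau^{-9/2},\qquad\||k|\hat U\|_{L^{r'}(\rm hi)}\lesssim\tau^{-7/2}.\tag{5.1}$$
This controls the high frequencies of every term in (1.4) and (1.5) except $\operatorname{div}(b\times B)$, which is treated in Step 5.

### Step 1. Scaled norms and source bounds

Put
$$w=1+\sqrt\tau\min(|k|,1),\qquad[h]_j=\tau^{3/4}\|w^jh\| .$$
Write $\phi\prec\tau^{-\gamma}$ if $\|\phi\|_{L^2(t,t+1)}\lesssim\tau^{-\gamma}$ for all $t\ge0$. We use four rules.

- **(R1)** $[\min(|k|,1)h]_j\le\tau^{-1/2}[h]_{j+1}$.
- **(R2)** $\|h\|_{L^{r'}(\rm lo)}\lesssim\tau^{-\gamma_r}[h]_2$.
- **(R3)** $[1_{\rm lo}(h_1*h_2)]_j\lesssim\tau^{-3/2}[h_1]_j[h_2]_j$ for $j\ge2$.
- **(R4)** Suppose $\partial_ty^2+\lambda z^2\lesssim h^2$ and $0\le y\lesssim z$ for each $k$, with $y(0)\in L^2_k$ and $[h]_j\prec\tau^{-\gamma}$. Then $[y]_j\lesssim\tau^{-\gamma}$ and $[z]_j\prec\tau^{-\gamma}$.

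Rule (R1) is immediate, and (R2) is Hölder's inequality. For (R3), use $w(k)\le w(k-k')+w(k')$ and
$$\|h_1*h_2\|_{L^2(\rm lo)}\lesssim\|h_1\|\big(\|h_2\|_{L^1(\rm lo)}+\|h_2\|_{L^2(\rm hi)}\big)\lesssim\tau^{-3/2}\|h_1\|\,[h_2]_2 .$$
Rule (R4) follows from Gronwall's inequality and integration over $[t,t+1]$, since the weights at times $t'\le t$ differ by at most a power of $1+t-t'$.

Estimate (4.6) with $s=0$ and $a\in\{0,10\}$ gives
$$[\hat U]_{10}\lesssim K,\qquad[\,|\hat u|_\nu]_{10}\prec K.\tag{5.2}$$
By (R1) and (1.2),
$$[1_{\rm hi}\hat U]_6\lesssim\tau^{-2},\qquad[1_{\rm hi}|\hat u|_\nu]_6\prec\tau^{-2},\qquad[1_{\rm hi}|k|\hat U]_3\lesssim\tau^{-2}.\tag{5.3}$$
We use (5.3) below to extend low-frequency bounds to all $k$.

By (3.1), $\||\hat u|_{\nu,6}\|\prec K$. Interpolation in $v$ and Hölder's inequality give
$$\|w^6|\hat u|_{\nu,2}\|\le\|w^9|\hat u|_\nu\|^{2/3}\||\hat u|_{\nu,6}\|^{1/3}\prec K\tau^{-1/2}.$$
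Together with (2.1) and (R3), this yields
$$[\,|\hat u|_{\nu,2}]_6\prec\tau^{1/4},\qquad[1_{\rm lo}|\hat S|_*]_6\prec\tau^{-5/4},\qquad\Sigma(t):=\int|S|_*dx\prec K^2\tau^{-5/4}.\tag{5.4}$$
In particular, $|\hat S(t,k)|_*\le\Sigma(t)$ and $\int_0^\infty\Sigma\,dt\lesssim K^2$.

Unless stated otherwise, the equations below are considered for $|k|\le1$.

### Step 2. The microscopic part of $f$

We have
$$\partial_t\hat f^\perp+(iv\cdot k\hat f^\perp)^\perp+\mathcal L\hat f^\perp=-(iv\cdot kP\hat f)^\perp+\hat S_f^\perp .$$
The energy estimate and (R4) give
$$[\hat f^\perp]_6\lesssim\tau^{-1/2},\qquad[\,|\hat f^\perp|_\nu]_6\prec\tau^{-1/2},\qquad[\,|\hat f^\perp|_{\nu,1}]_6\prec\tau^{-1/8}.\tag{5.5}$$
The last bound interpolates between the second one and (5.4).

The function $h=\hat f^\perp+\mathcal L^{-1}(iv\cdot kP\hat f)^\perp$ solves the same equation with a right side that is $O(|k|^2|\hat f|+|\hat S|_*)$ in $|\cdot|_*$. Here we used (C1) and $|\partial_tP\hat f|\lesssim|k||\hat f|+|\hat S|_*$. Thus $[1_{\rm lo}h]_2\lesssim\tau^{-1}$. By (R2), this proves the first estimate in (1.5).

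### Step 3. The magnetic field

Apply Lemma 6 to $(h,e)=(\hat g,\hat E)$. It gives $y\sim|\hat g|+|\hat E|$ with
$$\partial_ty^2+\lambda(|\hat g|_\nu^2+|\hat E|^2)\lesssim|k|^2|\hat B|^2+|\hat S|_*^2 .\tag{5.6}$$
Extend $y$ by zero to $|k|>1$. By (4.5), (5.2) and (5.4),
$$y\lesssim|k|+\tau^{-5/4},\qquad[y]_6\lesssim\tau^{-1/2}.\tag{5.7}$$

Put $\Psi=2\langle\hat g,\psi\rangle$. Testing the equation for $g$ against $2\psi$ gives
$$\partial_t\Psi+\hat J=\sigma\hat E+2\langle\hat S_g,\psi\rangle+O(|k||\hat g|).$$
Insert $\hat J=ik\times\hat B-\partial_t\hat E$, and substitute the resulting expression for $\sigma\hat E$ into Faraday's law. The corrected field
$$\tilde B=\hat B+\sigma^{-1}ik\times(\Psi-\hat E)=\hat B+O(|k|y)$$
then satisfies
$$\partial_t\tilde B+\sigma^{-1}|k|^2\tilde B=2\sigma^{-1}ik\times\langle\hat S_g,\psi\rangle+O(|k|^2y),\qquad|\tilde B(0)|\lesssim|k|^\theta .\tag{5.8}$$

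In Duhamel's formula, the datum and the interval $[0,t/2]$ contribute at most
$$Ce^{-|k|^2t/(2\sigma)}(|k|^\theta+t|k|^3)\lesssim|k|^\theta e^{-|k|^2t/(4\sigma)}.$$
This is $O(\tau^{-\theta/2})$ in $[\cdot]_5$. Next, $|k|e^{-|k|^2(t-t')/\sigma}\lesssim(1+t-t')^{-1/2}$. So the interval $[t/2,t]$ contributes, in $[\cdot]_5$, at most
$$C\int_{t/2}^t(1+t-t')^{-1/2}\big[\,|k|y+1_{\rm lo}|\hat S|_*\big]_5(t')\,dt'\lesssim\tau^{-1/2}.$$
This bounds $\hat B$. Returning to (5.6) and using (R4), we obtain
$$[\hat B]_5\lesssim\tau^{-\frac\theta2},\qquad[(\hat g,\hat E)]_4\lesssim\tau^{-\frac{1+\theta}2},\qquad[\,|\hat g|_\nu]_4\prec\tau^{-\frac{1+\theta}2}.\tag{5.9}$$
With (5.5) and (R2), this proves the first three estimates in (1.4).

### Step 4. The electric field

Let $A=\sigma^{-1}ik\times\hat B$. Apply Lemma 6 to $h=\hat g-A\cdot\psi$ and $e=\hat E-A$. The remainders are
$$R_1=\hat S_g-(\partial_t+iv\cdot k)A\cdot\psi,\qquad R_2=-\partial_tA,\qquad R_3=0 .$$
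They are bounded by $C(|\hat S|_*+|k|^2|(\hat E,\hat B)|)$. Hence
$$[1_{\rm lo}(h,e)]_2\lesssim\tau^{-5/4}+\tau^{-1-\theta/2}\lesssim\tau^{-3/4-\theta/2}.$$
This proves the second estimate in (1.5).

### Step 5. The charge

The operator $(v\times B)\cdot\nabla_v$ annihilates radial functions. Therefore $-(v\times B)\cdot\nabla_vPf=(b\times B)\cdot v\sqrt\mu$, and
$$S_g=(b\times B)\cdot v\sqrt\mu+S',\qquad S'=-E\cdot(\nabla_v-\tfrac v2)f-(v\times B)\cdot\nabla_vf^\perp+\Gamma(g,f).$$
By (C2),
$$|\hat S'|_*\lesssim|\hat E|*|\hat f|_{\nu,1}+|\hat B|*|\hat f^\perp|_{\nu,1}+|\hat g|*|\hat f|_\nu+|\hat g|_\nu*|\hat f| .$$
In each product, one factor is controlled pointwise in time. Rule (R3) and (5.2), (5.4), (5.5), (5.9) give
$$[1_{\rm lo}|\hat S'|_*]_3\prec\tau^{-\frac32-\frac\theta2}\big(\tau^{-\frac14}+\tau^{-\frac18}+\tau^{-\frac12}\big)\lesssim\tau^{-\frac{13}8-\frac\theta2}.\tag{5.10}$$

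Let $G=\widehat{b\times B}$. The momentum equation is
$$\partial_tb+\operatorname{div}\langle f,v\otimes v\sqrt\mu\rangle=\langle S_f,v\sqrt\mu\rangle=\tfrac12(\rho E+J\times B).\tag{5.11}$$
It gives $[\partial_t\hat b]_3\lesssim[\,|k|\hat f]_3+W[\hat U]_3\lesssim\tau^{-1/2}$. Faraday's law gives $[\partial_t\hat B]_3\lesssim\tau^{-1-\theta/2}$. By (R1) and (R3),
$$[1_{\rm lo}|k|G]_3+[1_{\rm lo}\partial_tG]_3\lesssim\tau^{-2-\frac\theta2}.\tag{5.12}$$

Let $\Pi$ average functions of $v$ over rotations about $\omega$. It commutes with $\mathcal L_1$ and with $v\cdot k$, and it is a contraction for $|\cdot|_*$. Moreover $\rho[\Pi\hat g]=\hat\rho$, $J[\Pi\hat g]=\hat J_L$, and $\Pi(A\cdot v\sqrt\mu)=A_L\cdot v\sqrt\mu$ for every vector $A$.

Thus $h=\Pi\hat g$ and $e=\hat E_L+G_L$ satisfy the system of Lemma 6, with
$$R_1=\Pi\hat S',\qquad R_2=\partial_tG_L,\qquad R_3=-ik\cdot G .$$
By (5.10), (5.12) and (R4), $[1_{\rm lo}e]_3\lesssim\tau^{-13/8-\theta/2}$. Since $\hat\rho+ik\cdot G=ik\cdot e$, we conclude that
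$$[1_{\rm lo}(\hat\rho+ik\cdot G)]_2\lesssim\tau^{-\frac{17}8-\frac\theta2},\qquad[1_{\rm lo}\hat\rho]_2\lesssim\tau^{-2-\frac\theta2}.$$

Finally, $|k|=m_{4,1}(k)$ for $|k|>1$. By (4.7), (5.1) and (5.2),
$$\||k|G\|_{L^{r'}(\rm hi)}\lesssim W\|m_{4,1}\hat U\|_{L^{r'}}\lesssim\tau^{-\gamma_r-7/2}.$$
Rule (R2) now gives the last estimates in (1.4) and (1.5). ∎

## 6. Proof of Theorem 4

Put $B_t(x)=t^{(3+\theta)/2}B(t,\sqrt tx)$ and $b_t(x)=t^{3/2}b(t,\sqrt tx)$. With $k=\eta/\sqrt t$,
$$\hat B_t(\eta)=t^{\theta/2}\hat B(t,k),\qquad\hat b_t(\eta)=\hat b(t,k).$$
By (5.2) and (5.9), $\langle\eta\rangle^5(\hat B_t,\hat b_t)$ is bounded in $L^2(|\eta|\le\sqrt t)$. Together with (5.1), this gives, for $R,t\ge1$,
$$\|\langle\eta\rangle(\hat B_t,\hat b_t)\|_{L^1\cap L^2(|\eta|\ge R)}\lesssim R^{-5/2}+t^{-1}.\tag{6.1}$$
It therefore suffices to compute pointwise limits in $\eta$, with locally uniform bounds.

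By (5.4), $\hat S(t',k)$ is continuous in $k$ for almost every $t'$ and is dominated by the integrable function $\Sigma(t')$. In particular $\mathbf m_1$ is well defined.

### Step 1. The magnetic profile

Fix $0<|\eta|\le R$. For $t'\le t$, (5.7) and (5.8) give $|\hat B(t',k)|\lesssim|k|^\theta+t'|k|^3\le C_R|k|^\theta$. Then (5.6) gives $y(t',k)\le C_R(|k|^{1+\theta}+(1+t')^{-5/4})$. Hence
$$|k|y(t,k)+|k|^2\int_0^ty\,dt'=o(t^{-\theta/2}).$$
Duhamel's formula for (5.8) becomes
$$\hat B_t(\eta)=e^{-|\eta|^2/\sigma}t^{\theta/2}\Big(\tilde B(0,k)+\frac2\sigma ik\times\int_0^te^{|k|^2t'/\sigma}\langle\hat S_g(t',k),\psi\rangle\,dt'\Big)+o(1).$$

For $\theta<1$, only $\hat B_0$ contributes to the limit. For $\theta=1$, continuity of $(\hat g_0,\hat E_0)$ and dominated convergence give the additional term $i\eta\times\mathbf m_1$. Thus $\hat B_t\to\hat B_\infty$ pointwise and locally boundedly. By (6.1),
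$$B_t\to B_\infty\quad\text{in }W^{1,r},\qquad2\le r\le\infty .\tag{6.2}$$

### Step 2. The velocity profile

We use the theorem of Ellis and Pinsky [EP]; see also [TXZ, Lemma 2.1]. For small $k$, the operator $-\mathcal L-iv\cdot k$ has five eigenpairs
$$\lambda_j=ic_j|k|-\kappa_j|k|^2+O(|k|^3),\qquad\phi_j(k)=\phi_j^0(\omega)+O(|k|)\ \text{ in }L^2_v,$$
with $\kappa_j>0$. The $\phi^0_j$ form a real orthonormal basis of $\ker\mathcal L$, consisting of:

- two shear modes $(e\cdot v)\sqrt\mu$ with $e\perp\omega$, for which $c_j=0$ and $\kappa_j=\kappa$;
- one mode that is radial in $v$, with $c_j=0$;
- two acoustic modes, with $c_j=\pm\sqrt{5/3}$.

Since $\langle\mathcal L\phi_j,\phi_j\rangle=-\operatorname{Re}\lambda_j|\phi_j|^2=O(|k|^2)$, we also have $|\phi_j-\phi_j^0|_\nu=O(|k|)$.

The operator is symmetric for the bilinear pairing. So $z_j=\int\hat f\phi_j\,dv$ solves $z_j'=\lambda_jz_j+\int\hat S_f\phi_j\,dv$. By (4.5) and dominated convergence,
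$$\langle\hat f(t,k),\phi_j^0\rangle=e^{ic_j\sqrt t|\eta|-\kappa_j|\eta|^2}\langle f_\infty,\phi_j^0\rangle+o(1),\qquad f_\infty=P\hat f_0(0)+\int_0^\infty P\hat S_f(t',0)\,dt' .$$
Maxwell's equations give $\frac d{dt}\int E\times B\,dx=-\int(\rho E+J\times B)\,dx$. With (5.11), this shows that $\langle f_\infty,v\sqrt\mu\rangle=\mathbf p$. Hence
$$\hat b_t(\eta)=\hat b_\infty(\eta)+\sum_\pm e^{\pm i\sqrt{5t/3}\,|\eta|}A_\pm(\eta)+o(1),\qquad|A_\pm|\lesssim e^{-\lambda|\eta|^2},$$
where $A_\pm$ do not depend on $t$. By (4.5) and (6.1), the error tends to zero in $L^1(\langle\eta\rangle d\eta)$.

For every $A\in L^1$,
$$\sup_x\Big|\int e^{ix\cdot\eta\pm iT|\eta|}A(\eta)\,d\eta\Big|\to0\qquad(T\to\infty).$$
This is the dispersive estimate for the wave equation when $A\in C_c^\infty(\mathbb R^3\setminus\{0\})$, and it follows in general by density. Applying it to $A_\pm$ and $\eta\otimes A_\pm$ gives
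$$b_t\to b_\infty\quad\text{in }W^{1,\infty}.\tag{6.3}$$

By (6.2) and (6.3), $\operatorname{div}(b_t\times B_t)\to\operatorname{div}(b_\infty\times B_\infty)$ in $L^r$. Together with (1.5), this proves (1.6).

### Step 3. Lower bounds

*Item 1.* If $\mathbf p\ne0$, then $b_\infty\ne0$. The lower bound for $u$ follows from (6.3), Fatou's lemma and $\|b\|_{L^r}\lesssim\|u\|_{Z_r}$.

By parity in $v$, the first estimate in (1.5) gives
$$\langle f^\perp,v_1v_2\sqrt\mu\rangle=-\kappa(\partial_1b_2+\partial_2b_1)+O_{L^r}(\tau^{-\gamma_r-1}).$$
The Fourier transform of $\partial_1b_{\infty,2}+\partial_2b_{\infty,1}$ is
$$ie^{-\kappa|k|^2}\big(k_1\mathbf p_2+k_2\mathbf p_1-2k_1k_2|k|^{-2}k\cdot\mathbf p\big).$$
It vanishes identically only if $\mathbf p=0$. This gives the lower bound for $u^\perp$.

*Item 2.* If $\mathbf m\ne0$, then $B_\infty$ and its curl are nonzero. We have
$$\rho_\infty=b_\infty\cdot\operatorname{curl}B_\infty-B_\infty\cdot\operatorname{curl}b_\infty .$$
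Angular integration of the Fourier transforms gives $B_\infty(0)=0$, $b_\infty(0)=c\,\mathbf p$ and $\operatorname{curl}B_\infty(0)=c'\mathbf m$, with $c,c'>0$. Thus $\rho_\infty(0)=cc'\,\mathbf p\cdot\mathbf m$.

It remains to consider $\theta=1$ with nonzero orthogonal $\mathbf p,\mathbf m$. Let $H_1,H_2$ be the Gaussians with Fourier transforms $e^{-\kappa|k|^2}$ and $e^{-|k|^2/\sigma}$, and let $\Phi=(-\Delta)^{-1}H_1$. Then $b_\infty=\operatorname{curl}\operatorname{curl}(\Phi\mathbf p)$ and $B_\infty=\operatorname{curl}(H_2\mathbf m)$.

Write $R=|x|$ and $\mathbf n=x/R$. For every radial $\Phi$,
$$\operatorname{curl}\operatorname{curl}(\Phi\mathbf p)=-\frac{2\Phi'}R(\mathbf p\cdot\mathbf n)\mathbf n-\Big(\Phi''+\frac{\Phi'}R\Big)\big(\mathbf p-(\mathbf p\cdot\mathbf n)\mathbf n\big).$$
Using $\mathbf p\cdot\mathbf m=0$, we obtain
$$\rho_\infty=(\mathbf p\cdot\mathbf n)(\mathbf m\cdot\mathbf n)\Big[\frac{4\Phi'H_2'}{R^2}-\Big(\Phi''+\frac{\Phi'}R\Big)\Big(H_2''+\frac{H_2'}R\Big)+H_1'H_2'\Big].$$
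As $R\to\infty$, the function $\Phi-(4\pi R)^{-1}$ and its derivatives decay like Gaussians. So the bracket is asymptotic to $-\sigma^2H_2/(16\pi R)$, and $\rho_\infty\not\equiv0$.

*Item 3.* Choose $\varphi\in C_c^\infty(\mathbb R^6)$ with $\iint v\sqrt\mu\,\varphi\,dx\,dv=e_3$. Take
$$f_0=\epsilon\varphi,\qquad g_0=0,\qquad E_0=0,\qquad\hat B_0=\epsilon|k|^{\theta-1}e^{-|k|^2}\,ik\times e_3 .$$
For small $\epsilon$ the initial densities are positive and all hypotheses hold. If $\theta>0$, the dyadic piece of $B_0$ at frequency $2^j\le1$ has $L^1$ norm $O(\epsilon2^{j\theta})$. Hence $B_0\in L^1$.

Here $\mathbf p=\epsilon e_3$. For $\theta<1$ we have $\mathbf m=\epsilon e_3$. For $\theta=1$, (5.4) gives $\mathbf m=\epsilon e_3+O(\epsilon^2)$. In both cases $\mathbf p\cdot\mathbf m\ne0$, so items 1 and 2 apply. ∎
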